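# Explicit rational approximations to the Euler and Gompertz constants with exponent greater than 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit fractions $p_n/q_n$, where $q_n$ is a power of 2 times $\operatorname{lcm}(1,\dots,n)$, such that
$$|\gamma-p_n/q_n|=3^{-n+o(n)},\qquad q_n=(3e)^{n+o(n)}.$$
The error is thus $q_n^{-0.5234\ldots+o(1)}$. In the constructions of Van Assche–Wolfs and their predecessors, the corresponding exponent tends to $0$. We obtain at least the same exponent for $\gamma+\ln x$ and $e^xE_1(x)$ at every rational $x>0$.

## 1. Previous results and new results

Write $H_k=\sum_{j=1}^k1/j$ and $d_n=\operatorname{lcm}(1,\dots,n)$. The prime number theorem gives $d_n=e^{n+o(n)}$. Let $E_1(x)=\int_1^\infty e^{-xt}\,dt/t$, so that $\delta=eE_1(1)$ is the Gompertz constant. As in [VW], the quality of approximants $p_n/q_n$ to a number $\xi$ is measured by
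$$r(n)=-\frac{\ln|\xi-p_n/q_n|}{\ln q_n}.$$

### Previous results

The following constructions all have $\ln q_n$ of order $n\ln n$.

| Construction | Target | Order of $r(n)$ obtained |
|---|---|---|
| Aptekarev et al. [A] | $\gamma$, $\delta$ | $n^{-1/2}/\ln n$ |
| Rivoal [R] | $\gamma+\ln x$ | $n^{-1/3}/\ln n$ |
| Van Assche–Wolfs [VW, Theorems 1.2, 1.3] | $\gamma+\ln x$, $e^xE_1(x)$ | $n^{-1/4}/\ln n$ |
| Kh. and T. Hessami Pilehrood [HP], see [VW, §5] | $\gamma$ | $n^{-1/a}/\ln n$, with $a$ fixed and arbitrarily large |

Section 5 of [VW] sketches another family with the same orders as the last row.

There are also constructions with geometric convergence.

- Elsner's fractions [E] have denominators bounded by $e^{O(n^2)}$.
- The Euler–Maclaurin and Brent–McMillan [BM] formulas give fractions once their logarithm is replaced by a series. With the natural common denominators they yield $r(n)=(\ln n)^{-1+o(1)}$.
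- Sondow's linear forms [S] have coefficients of exponential size. They contain logarithms of many integers, so they are not rational approximations.

In all these rational constructions the exponent obtained tends to $0$. I know of no later construction that avoids this, although I could not search the literature.

### New results

**Theorem 1.** Let $x=u/v>0$ be rational, in lowest terms. For large $n$, formulas (4)–(6) below define integers $p_n,\tilde p_n$ and positive integers $q_n,\tilde q_n$, both of size $(3e)^{n+o(n)}$, such that
$$\Big|\gamma+\ln x-\frac{p_n}{q_n}\Big|\le3^{-n+o(n)},\qquad \Big|e^xE_1(x)-\frac{\tilde p_n}{\tilde q_n}\Big|\le3^{-n+o(n)}.$$
If $x$ is an integer, both errors are nonzero and equal to $3^{-n+o(n)}$. In particular, for both $\gamma$ and $\delta$,
$$\lim_{n\to\infty}r(n)=\frac{\ln3}{1+\ln3}=0.5234\ldots$$

The theorems of [VW] are stated for polynomials in $x$. We improve them in that form too.

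**Theorem 2.** Formulas (13) define $P_n,Q_n,\tilde P_n,\tilde Q_n\in\mathbb Z[x]$ with coefficients bounded by $e^{O(n)}$. The degrees are at most $n$, except that $\deg\tilde P_n\le n+o(n)$. The coefficients of $Q_n$ and $\tilde Q_n$ are positive. For every real $x>0$,
$$\Big|\gamma+\ln x-\frac{P_n(x)}{Q_n(x)}\Big|+\Big|e^xE_1(x)-\frac{\tilde P_n(x)}{\tilde Q_n(x)}\Big|\le\vartheta(x)^{n+o(n)},$$
where
$$\vartheta(x)=\max\Big\{\frac13,\Big(\frac{\sqrt x-1}{\sqrt x+1}\Big)^2\Big\}<1.$$

So the error bound $\exp(-(4x^{1/4}+o(1))n^{3/4})$ of [VW] becomes geometric, while the integer coefficients shrink from factorial to exponential size.

**Scope.** Rounding gives fractions with $r\ge1$ for any real number. All results in this subject, including [VW] and ours, are therefore statements about specific formulas. Our fractions are finite sums of explicit rational terms, summed exactly. No term is rounded, and no numerical value of the target is used. We do not prove irrationality, which would require an exponent above 1. Nor do we claim a fixed-order recurrence in $n$, which the approximants of [VW] have.

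**Method.** We start from the classical central-difference summation formula of Gauss. Its coefficients $\frac1{12},\frac{11}{720},\frac{191}{60480},\dots$ have factorial-like denominators. The main step is to use angle halving to expand them in powers of $1/4$ with combinatorial integer coefficients, and then to truncate the resulting double series by total degree. This was suggested by the Schröder–Koenigs–Poincaré linearization of the map $w\mapsto\lambda w(1-w)$, which is elementary for $\lambda=2$ and $\lambda=4$. Dyadic decompositions of $\gamma$ go back to Catalan and Vacca.

Throughout, $n$ is large and implied constants may depend on $x$.

## 2. The formulas

Define integers $a(k,l)$ for $k,l\ge0$ by $a(0,0)=1$, $a(0,l)=0$ for $l>0$, and
$$a(k,l)=\sum_{j=0}^{\min(k,l)}\binom{2k-j-1}{k-1}a(j,l-j)\qquad(k\ge1).\tag{1}$$
For example, $a(1,l)=1$ for all $l$, and $a(2,l)=3,2,5,4,7,\dots$

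**Parameters.** Fix a positive integer $u$. Let $N=u\,2^\alpha3^\beta$, with integers $\alpha,\beta\ge0$, be the least number of this form that is at least $2n/3$. Put
$$K=n-N,\qquad M=\Big\lceil n\log_23+\frac n{\sqrt{\ln n}}\Big\rceil,\qquad \kappa=\min\{k:k!\ge4^n\}.$$
The nonnegative multiples of $\ln3$ are dense modulo $\ln2$, so the ratio of consecutive numbers $2^\alpha3^\beta$ tends to 1. Hence
$$N\sim\tfrac23n,\qquad K\sim\tfrac13n,\qquad 3K\le n,\qquad 2K\le N.\tag{2}$$
Also $\alpha,\beta=O(\ln n)$ and $\kappa=O(n/\ln n)$.

For $1\le k<N$ let
$$I_k=\frac{(2k-1)!}{\prod_{j=1}^k(N^2-j^2)}=\frac{N}{2k(N-k)}\binom{N+k}{2k}^{-1}.\tag{3}$$

**The series for $\gamma+\ln x$.** Define the polynomial
$$\begin{aligned}G_{n,u}(z)={}&H_N-\frac1{2N}-(2\alpha+3\beta)\sum_{m=1}^n\frac{z^{2m}}m-(\alpha+2\beta)\sum_{m=1}^n\frac{(-1)^{m-1}z^{3m}}m\\&+\sum_{k=1}^K(-1)^{k-1}I_k\sum_{m=2k}^{n}a(k,m-2k)\,z^{2m}.\end{aligned}\tag{4}$$
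For $x=u/v$ put $G_{n,x}=G_{n,u}-G_{n,v}+G_{n,1}$. Each of the three terms uses its own $N,K,\alpha,\beta$.

**The series for $e^xE_1(x)$.** Define $e_k(z)\in\mathbb Z[[z]]$ by $e_0=e_1=1$ and
$$e_k(z)=\frac{z^k}{1-z^{k-1}}\sum_{j=1}^{k-1}e_j(z)e_{k-j}(z)\qquad(k\ge2).$$
Put
$$D_{n,x}(z)=\sum_{k=0}^{\kappa}x^ke_k(z)\big(H_k-G_{n,x}(z)\big).\tag{5}$$

**The approximants.** For a power series $F=\sum f_mz^m$ write $\langle F\rangle=\sum_{m\le M}f_m2^{-m}$. Set
$$q_n=2^{M+1}d_n,\quad p_n=q_n\langle G_{n,x}\rangle,\qquad \tilde q_n=v^\kappa q_n,\quad\tilde p_n=\tilde q_n\langle D_{n,x}\rangle.\tag{6}$$
Both $q_n$ and $\tilde q_n$ are $(3e)^{n+o(n)}$.

## 3. The summation coefficients

On $(0,\infty)$ consider the probability measure $d\mu(\xi)=d\xi/(\xi^2+\pi^2/4)$. Put
$$\sigma(\xi)=\frac1{\cosh^2\xi},\qquad c_k=\int\sigma^k\,d\mu.$$
Then $c_0=1$. Since $e^{-\xi^2}\le\sigma\le1$, restricting the integral to $\xi\le k^{-1/2}$ gives the lower bound in
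$$k^{-1/2}\ll c_k\le1\qquad(k\ge1).\tag{7}$$

**Lemma 3.** For $\theta>0$,
$$\frac{\tanh\theta}{\theta}=\int\frac{d\mu}{1+\sigma\sinh^2\theta}.$$

*Proof.* Integrate
$$\Phi(\zeta)=\frac{\sinh^2\zeta}{\zeta\,(\sinh^2\zeta-\sinh^2\theta)}$$
around the rectangle $|\Re\zeta|\le T$, $|\Im\zeta|\le\pi/2$, and let $T\to\infty$. Since $\sinh^2\zeta-\sinh^2\theta=\sinh(\zeta-\theta)\sinh(\zeta+\theta)$, the only poles inside are $\pm\theta$. Each has residue $\tanh\theta/(2\theta)$.

The vertical sides contribute $O(1/T)$. On $\zeta=\xi\pm i\pi/2$ we have $\sinh^2\zeta=-\cosh^2\xi$. Therefore
$$\frac{\tanh\theta}\theta=\frac1{2\pi i}\int_{-\infty}^\infty\Big(\frac1{\xi-i\pi/2}-\frac1{\xi+i\pi/2}\Big)\frac{d\xi}{1+\sigma(\xi)\sinh^2\theta},$$
which is the claim. ∎

**Lemma 4.** For $k\ge1$ and $l\ge0$,
$$0\le a(k,l)\le\binom{2k+l-1}{k-1}\le\binom{2k+l}{k}.$$

*Proof.* Only the middle inequality needs proof. We use induction on $l$. For $l=0$ it is an equality. For $l\ge1$ the term $j=0$ in (1) vanishes, so
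$$a(k,l)\le\sum_{j=1}^k\binom{2k-j-1}{k-1}\binom{j+l-1}{j-1}.$$
The right side is the coefficient of $X^{k-1}$ in $(1-X)^{-k}(1-X)^{-l-1}$, namely $\binom{2k+l-1}{k-1}$. ∎

The next identity is what removes the factorial denominators.

**Lemma 5.** For $k\ge0$,
$$4^kc_k=\sum_{l\ge0}a(k,l)4^{-l}.$$

*Proof.* Let
$$A(X)=\sum_{k\ge0}4^kc_kX^k,\qquad B(X)=\frac1{\sqrt{1-4X}},\qquad C(X)=\frac2{1+\sqrt{1-4X}}.$$
Take $X=-\frac14\sinh^2\theta$ with $\theta>0$ small. Lemma 3 gives $A(X)=\tanh\theta/\theta$. Moreover
$$B(X)=\frac1{\cosh\theta},\qquad C(X)=\frac1{\cosh^2(\theta/2)},\qquad \frac{XC(X)}4=-\frac14\sinh^2\frac\theta2.$$
The identity $\tanh\theta=2\tanh(\theta/2)\cosh^2(\theta/2)/\cosh\theta$ therefore reads
$$A(X)=\frac{B(X)}{C(X)}\,A\Big(\frac{XC(X)}4\Big).$$

We have $B/C=(1+B)/2$. For $s\ge0$ we also have the standard expansion $BC^s=\sum_i\binom{2i+s}{i}X^i$ [GKP, §5.4]. So for $k\ge1$ and $0\le j\le k$, the coefficient of $X^k$ in $X^jBC^{j-1}$ is $\binom{2k-j-1}{k-1}$. Hence $A_k=4^kc_k$ satisfies
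$$A_0=1,\qquad A_k=\sum_{j=0}^k\binom{2k-j-1}{k-1}4^{-j}A_j\quad(k\ge1).$$

This system has a unique solution, because the coefficient of $A_k$ on the right is $4^{-k}\ne1$. The series $\sum_la(k,l)4^{-l}$ converge by Lemma 4, and by (1) they satisfy the same system. ∎

## 4. Proof of Theorem 1 for $\gamma+\ln x$

**Lemma 6.** We have
$$\gamma=H_N-\frac1{2N}-\ln N+\sum_{k=1}^K(-1)^{k-1}4^{-k}c_kI_k+(-1)^KR_n,\tag{8}$$
where $R_n>0$ and
$$n^{-3/2}3^{-n}\ll R_n\le3^{-n+o(n)}.\tag{9}$$
Moreover, $2d_nI_k\in\mathbb Z$ for $1\le k\le K$.

*Proof.* Put $y=e^t-2+e^{-t}=4\sinh^2(t/2)$, so that $y'=y\coth(t/2)$. For $1\le k<N$, integration by parts and the substitution $s=e^{-t}$ give
$$\frac12\int_0^\infty\coth\frac t2\;y^ke^{-Nt}dt=\frac N{2k}\int_0^1s^{N-k-1}(1-s)^{2k}ds=I_k.\tag{10}$$
The function $\coth(t/2)\,y^k=y'y^{k-1}$ is an integer combination of the $e^{jt}$ with $|j|\le k$. So $2I_k$ is an integer combination of the numbers $1/(N-j)$. For $k\le K$ we have $1\le N-j\le n$, which proves the last assertion.

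Binet's formula for the digamma function [DLMF, 5.9.13] gives
$$\gamma=H_N-\frac1{2N}-\ln N+\int_0^\infty\Big(\frac12\coth\frac t2-\frac1t\Big)e^{-Nt}dt.$$
Put $w=y/4$. By Lemma 3 with $\theta=t/2$,
$$\begin{aligned}\frac12\coth\frac t2-\frac1t&=\frac12\coth\frac t2\int\frac{\sigma w}{1+\sigma w}\,d\mu\\&=\frac12\coth\frac t2\,\Big(\sum_{k=1}^K(-1)^{k-1}c_kw^k+(-1)^K\int\frac{(\sigma w)^{K+1}}{1+\sigma w}\,d\mu\Big).\end{aligned}$$
Together with (10), this proves (8) with
$$R_n=\frac12\int_0^\infty\coth\frac t2\;e^{-Nt}\int\frac{(\sigma w)^{K+1}}{1+\sigma w}\,d\mu\,dt>0.$$

Let $J_k=4^{-k}I_k$. For large $n$ we have $K+2<N$. From $1-w\le(1+\sigma w)^{-1}\le1$ we get
$$c_{K+1}(J_{K+1}-J_{K+2})\le R_n\le c_{K+1}J_{K+1}.$$
By (2) and (3), for $k=K$ and $k=K+1$,
$$\frac{J_{k+1}}{J_k}=\frac{2k(2k+1)}{4(N^2-(k+1)^2)}\longrightarrow\frac13.$$
So $R_n$ lies between two positive constant multiples of $c_{K+1}J_K$. By (3), the same then holds with
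$$\frac{c_{K+1}}{n\,4^K\binom n{2K}}$$
in place of $c_{K+1}J_K$.

The binomial theorem gives $4^K\binom n{2K}\le3^n$. Since $2K/n\to2/3$, Stirling's formula gives $4^K\binom n{2K}=3^{n+o(n)}$. Now (9) follows from (7). ∎

The next lemma shows that the decay of $I_k$ absorbs all the growth allowed by Lemma 4.

**Lemma 7.** For $1\le k\le K$ we have $\binom nkI_k\le1/k$.

*Proof.* For $0\le k\le K$ let $b_k=\binom nk\big/\binom{N+k}{2k}$. Then
$$\frac{b_{k+1}}{b_k}=\frac{n-k}{N-k}\cdot\frac{4k+2}{N+k+1}.$$
Both factors increase with $k$, so $(b_k)$ is log-convex and attains its maximum at an endpoint. We have $b_0=1$. Also $b_K=\binom nK/\binom n{2K}\le1$, because $K\le2K\le n-K$. Thus $b_k\le1$ throughout.

Finally, $k\le N/2$ gives $N/(2k(N-k))\le1/k$. Apply (3). ∎

**Proposition 8.** The coefficients of $G_{n,u}$ lie in $(2d_n)^{-1}\mathbb Z$ and are uniformly $O(\ln n)$. Furthermore,
$$\gamma+\ln u-G_{n,u}(\tfrac12)=(-1)^KR_n+O(4^{-n}\ln n).\tag{11}$$

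*Proof.* The denominator assertion follows from (4), $N\le n$ and Lemma 6.

The first line of (4) has coefficients $O(\ln n)$. By Lemmas 4 and 7, the coefficient of $z^{2m}$ in the second line, where $m\le n$, has absolute value at most
$$\sum_{k=1}^K\binom mkI_k\le\sum_{k=1}^K\binom nkI_k\le H_K.$$

For (11), note that $2=(4/3)^2(9/8)$ and $3=(4/3)^3(9/8)^2$. Hence
$$\ln N=\ln u+(2\alpha+3\beta)\ln\tfrac43+(\alpha+2\beta)\ln\tfrac98.$$
At $z=1/2$, the two sums in the first line of (4) equal $\ln\frac43$ and $\ln\frac98$ up to $O(4^{-n})$.

By Lemma 5,
$$4^{-k}c_k=\sum_{m\ge2k}a(k,m-2k)4^{-m}.$$
For $m\ge n$ and $k\le n/3$ we have $\binom{m+1}k\le\frac32\binom mk$. So at $z=1/2$ the second line of (4) differs from the sum in (8) by at most
$$\sum_{k=1}^KI_k\sum_{m>n}\binom mk4^{-m}\le4^{-n}\sum_{k=1}^K\binom nkI_k\sum_{j\ge1}\Big(\frac38\Big)^j\le4^{-n}H_K.$$
Substituting into (8) proves (11). ∎

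We can now prove the first half of Theorem 1. By Proposition 8, the coefficients of $G_{n,x}$ lie in $(2d_n)^{-1}\mathbb Z$, so $p_n\in\mathbb Z$. They are $O(\ln n)$, so
$$G_{n,x}(\tfrac12)-\frac{p_n}{q_n}=O(2^{-M}\ln n)=o(n^{-3/2}3^{-n}).$$
Applying (9) and (11) to $u$, $v$ and $1$ gives
$$|\gamma+\ln x-p_n/q_n|\le3^{-n+o(n)}.$$
If $x=u$ is an integer, the same estimates give
$$\gamma+\ln u-\frac{p_n}{q_n}=(-1)^KR_n\,(1+o(1)).$$
By (9), this is nonzero and has absolute value $3^{-n+o(n)}$. ∎

## 5. Proof of Theorem 1 for $e^xE_1(x)$

We use the classical expansion [DLMF, 6.6.3]
$$e^xE_1(x)=\sum_{k\ge0}\frac{x^k}{k!}(H_k-\gamma-\ln x).$$
The terms with $k>\kappa$ contribute $O((2x)^\kappa/\kappa!)$, which is at most $4^{-n+o(n)}$. Hence, uniformly in $g\in\mathbb R$,
$$e^xE_1(x)-\sum_{k=0}^\kappa\frac{x^k}{k!}(H_k-g)=-(e^x+o(1))(\gamma+\ln x-g)+O(4^{-n+o(n)}).\tag{12}$$

The functions $e_k$ are holomorphic in $|z|<1$ and have the following two properties.

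1. We have $e_k(1/2)=1/k!$. This follows by induction, since for $k\ge2$
$$\frac{2^{-k}}{1-2^{1-k}}\sum_{j=1}^{k-1}\frac1{j!\,(k-j)!}=\frac1{k!}.$$
2. For $|z|\le\rho<1$ we have $|e_k(z)|\le(4/(1-\rho))^k$. Indeed, $|z^k/(1-z^{k-1})|\le1/(1-\rho)$ for $k\ge2$. Induction and the recurrence for the Catalan numbers then give $|e_k(z)|\le \mathrm{Cat}_{k-1}(1-\rho)^{1-k}$ for $k\ge1$.

Since $\kappa\le n$ for large $n$, the coefficients of $D_{n,x}$ lie in $(2d_nv^\kappa)^{-1}\mathbb Z$. Thus $\tilde p_n\in\mathbb Z$.

Take $\rho=1-1/\ln n$. On $|z|=\rho$, Proposition 8 gives $G_{n,x}(z)=O(\ln^2n)$. Property 2 and $\kappa=O(n/\ln n)$ then give
$$\max_{|z|=\rho}|D_{n,x}(z)|\le\exp\Big(O\Big(\frac{n\ln\ln n}{\ln n}\Big)\Big).$$
Also $\rho^{-M}=\exp(O(n/\ln n))$. By Cauchy's estimates and the definition of $M$,
$$\begin{aligned}\Big|D_{n,x}(\tfrac12)-\frac{\tilde p_n}{\tilde q_n}\Big|&\le\max_{|z|=\rho}|D_{n,x}(z)|\sum_{m>M}(2\rho)^{-m}\\&\le3^{-n}\exp\Big(-\frac{n\ln2}{\sqrt{\ln n}}+O\Big(\frac{n\ln\ln n}{\ln n}\Big)\Big)=o(n^{-3/2}3^{-n}).\end{aligned}$$

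By property 1, $D_{n,x}(1/2)$ is the finite sum in (12) with $g=G_{n,x}(1/2)$. So (9), (11) and (12) give the upper bound $3^{-n+o(n)}$. If $x=u$ is an integer, they give
$$e^uE_1(u)-\frac{\tilde p_n}{\tilde q_n}=(-1)^{K+1}e^uR_n\,(1+o(1)).$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We combine Theorem 1 with the classical Padé approximants of the logarithm. Let
$$U_n(x)=\sum_{k=0}^n\binom nk^2x^k,\qquad V_n(x)=2\sum_{k=0}^n\binom nk^2(H_k-H_{n-k})x^k.$$
Let $p_n/q_n$ be the approximant to $\gamma$ given by (6) with $x=1$. Define
$$\begin{aligned}Q_n&=q_nU_n,&P_n&=p_nU_n+q_nV_n,\\ \tilde Q_n&=\kappa!\,Q_n,&\tilde P_n&=\sum_{k=0}^\kappa\frac{\kappa!}{k!}\,x^k\,(H_kQ_n-P_n).\end{aligned}\tag{13}$$
Since $d_n\mid q_n$, these polynomials have integer coefficients. Since $\kappa!\le\kappa4^n$, the coefficients are bounded by $e^{O(n)}$. The assertions on degrees and positivity are immediate.

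We recall the classical identity
$$U_n(x)\ln x-V_n(x)=\int_1^x\frac{(s-1)^n(x-s)^n}{s^{n+1}}\,ds.\tag{14}$$
To check it, put $x=e^\tau$. Both sides are linear combinations of $e^{k\tau}$ and $\tau e^{k\tau}$ with $0\le k\le n$. They therefore solve the same linear differential equation of order $2n+2$, and it suffices to show that both equal
$$\frac{n!^2}{(2n+1)!}\tau^{2n+1}+O(\tau^{2n+2})\qquad(\tau\to0).$$
For the right side this is the beta integral. The left side is the sum of the residues of $n!^2e^{s\tau}/\prod_{k=0}^n(s-k)^2$, and the expansion follows by integrating over a large circle.

For $s$ between $1$ and $x$,
$$0\le\frac{(s-1)(x-s)}s=x+1-s-\frac xs\le(\sqrt x-1)^2.$$
The Cauchy–Schwarz inequality gives $U_n(x)\ge(1+\sqrt x)^{2n}/(n+1)$. Hence (14) and Theorem 1 yield
$$\Big|\gamma+\ln x-\frac{P_n(x)}{Q_n(x)}\Big|\le3^{-n+o(n)}+(n+1)\,|\ln x|\,\Big(\frac{\sqrt x-1}{\sqrt x+1}\Big)^{2n}\le\vartheta(x)^{n+o(n)}.$$
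Finally, $\tilde P_n(x)/\tilde Q_n(x)$ is the finite sum in (12) with $g=P_n(x)/Q_n(x)$. Formula (12) holds for every real $x>0$, so it gives the same bound for $e^xE_1(x)$. ∎

## References

- [A] A. I. Aptekarev (ed.), *Rational approximants for Euler's constant and recurrence relations*, Sovrem. Probl. Mat. 9 (2007). See also the summary in [VW, §1].
- [BM] R. P. Brent and E. M. McMillan, *Some new algorithms for high-precision computation of Euler's constant*, Math. Comp. 34 (1980).
- [DLMF] *NIST Digital Library of Mathematical Functions*.
- [E] C. Elsner, *On rational approximations to Euler's constant $\gamma$ and to $\gamma+\log(a/b)$*, Int. J. Math. Math. Sci. (2009).
- [GKP] R. L. Graham, D. E. Knuth and O. Patashnik, *Concrete Mathematics*, 2nd ed., 1994.
- [HP] Kh. Hessami Pilehrood and T. Hessami Pilehrood, *Rational approximations to values of Bell polynomials at points involving Euler's constant and zeta values*, J. Aust. Math. Soc. 92 (2012).
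- [R] T. Rivoal, *Rational approximations for values of derivatives of the Gamma function*, Trans. Amer. Math. Soc. 361 (2009).
- [S] J. Sondow, *Criteria for irrationality of Euler's constant*, Proc. Amer. Math. Soc. 131 (2003).
- [VW] W. Van Assche and T. Wolfs, *Rational approximation of Euler's constant using multiple orthogonal polynomials*, arXiv, April 2024.
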